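\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\aL}{\mathfrak{a}}
\newcommand{\bL}{\mathfrak{b}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\rL}{\mathfrak{r}}
\newcommand{\uL}{\mathfrak{u}}
\newcommand{\zL}{\mathfrak{z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rand}{\partial X}
\newcommand{\dirs}{\overline{\aL^+_1}}
\newcommand{\prf}{{\sl Proof.\ }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{satz}{Theorem}
\newtheorem{df}{Definition}[section]
\newtheorem{cor}[df]{Corollary}
\newtheorem{thr}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prp}[df]{Proposition}

\title{\sc Limit Sets of Discrete Isometry Groups of Symmetric Spaces beyond the Nonelementary Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
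The regular limit set of a discrete isometry group of a symmetric space of noncompact type is the product of a minimal set of Weyl chambers and a set of directions if the group is Zariski dense (Benoist) or nonelementary (Link). We show that for an arbitrary discrete group the closure of the attractive fixed points is a union of at most $|W|$ products with convex sets of directions, where $W$ is the Weyl group. If the group contains a regular axial isometry, then the whole limit set has such a decomposition with minimal factors if and only if the two fixed points of this single isometry have minimal orbit closures. Nonelementary groups are exactly the case of one piece. Our main tool is a characterisation of all discrete groups whose Cartan projection stays at bounded distance from that of their Levi projection. As a by-product, we determine for which discrete groups the estimate of Abels, Margulis, Soifer and Benoist holds.
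\end{abstract}

\section{Introduction}

Let $X$ be a symmetric space of noncompact type with base point $o$ and geometric boundary $\rand$, and let $G=\mathrm{Isom}^o(X)=Ke^{\overline{\aL^+}}K$ be a Cartan decomposition with Weyl group $W$. Each point of $\rand$ can be written as $[c,v]$, where $c\in K/M$ is a Weyl chamber at infinity and the unit vector $v\in\dirs$ is its direction. For $Y\subseteq K/M$ and $P\subseteq\dirs$ we write $[Y,P]$ for the image of $Y\times P$ in $\rand$.

We want to know how far the limit set $L_\Gamma=\overline{\Gamma o}\cap\rand$ of a discrete group $\Gamma\subset G$ is made up of such products. G.~Link \cite{L} calls $\Gamma$ \emph{nonelementary} if it has regular limit points and if, for any two of them, some element of $\Gamma$ moves the chamber of the first to a chamber opposite to that of the second. For these groups she obtains three results. The set $K_\Gamma$ of chambers of regular limit points is minimal. The regular limit set is the product of $K_\Gamma$ with a set of directions. The set $P_\Gamma$ of directions of limit points is the closure of the set $\ell_\Gamma$ of translation directions of regular axial elements.

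Our first result needs no hypothesis on $\Gamma$. Let $A_\Gamma\subseteq L_\Gamma$ be the closure of the set of attractive fixed points of the elements of $\Gamma$ with positive translation length.

\begin{satz}\label{T1}
For every discrete group $\Gamma\subset G$ there are $m\le |W|$ orbit closures $K_i\subseteq K/M$ and closed convex sets $P_i\subseteq\dirs$ such that
$$A_\Gamma=[K_1,P_1]\cup\dots\cup[K_m,P_m].$$
\end{satz}

The bound $|W|$ is attained. One cannot replace $A_\Gamma$ by $L_\Gamma$: already in rank three, $P_\Gamma$ need not be a countable union of convex sets (Proposition~\ref{wild}). The second result replaces Link's hypothesis, which concerns all pairs of regular limit points, by a necessary and sufficient condition on two points. The conclusion includes the singular limit points.

\begin{satz}\label{T2}
Let $\Gamma\subset G$ be a discrete group containing a regular axial isometry $h$. The orbit closures of $h^+$ and $h^-$ are minimal if and only if
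$$L_\Gamma=[K_1,P_1]\cup\dots\cup[K_m,P_m]$$
with $m\le|W|$, pairwise disjoint minimal sets $K_i$, and closed convex sets $P_i$ which contain regular directions. In this case $L_\Gamma=A_\Gamma$ and $P_\Gamma=\overline{\ell_\Gamma}$.

The nonelementary groups are exactly the groups of this kind with $m=1$. For them, $L_\Gamma=[K_\Gamma,P_\Gamma]$ and $P_\Gamma$ is convex.
\end{satz}

The difficulty lies in the unipotent radical $U$ of the Zariski closure $R\ltimes U$ of $\Gamma$. It has no effect on translation vectors, but it can change the limit set drastically, and it may be nontrivial for nonelementary groups. Let $\pi$ be the projection onto the Levi factor $R$, and let $\mu(g)$ and $\lambda(g)$ be the Cartan projection and the translation vector of $g\in G$. We call $\Gamma$ \emph{nondegenerate} if a maximal split torus of $R$ centralises no nontrivial element of $U$. This is automatic if $\Gamma$ contains a regular axial isometry. Theorem~\ref{T2} rests on the fact that minimality forces the contribution of $U$ to be bounded.

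\begin{satz}\label{T3}
For an infinite discrete group $\Gamma\subset G$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Gamma$ is nondegenerate and all orbit closures in $L_\Gamma$ are minimal.
\item[\rm(ii)] $\sup_{\gamma\in\Gamma}\|\mu(\gamma)-\mu(\pi(\gamma))\|<\infty$.
\item[\rm(iii)] $\sup_{\gamma\in\Gamma}\min_{f\in F}\|\mu(\gamma)-\lambda(\gamma f)\|<\infty$ for some finite set $F\subset\Gamma$.
\end{enumerate}
These conditions imply $L_\Gamma=A_\Gamma$, and they hold for all nonelementary groups.
\end{satz}

For Zariski dense subgroups of reductive groups, minimality, product structure and convexity are due to Y.~Benoist \cite{B}. He also derived (iii) for groups with reductive Zariski closure from a theorem of Abels, Margulis and Soifer \cite{AMS}; see \cite[Theorem~4.12]{GGKW}. We apply these results to $\pi(\Gamma)$. In the reductive case, Dey and Oh \cite[sections~2 and~7]{DO} describe the limit cone by folding Benoist's cone into $\overline{\aL^+}$ and show that it need not be convex. Our sets $P_i$ come from the same folding. Geninska \cite{Ge} proved convexity results for nonelementary subgroups of $\mathrm{PSL}_2(\mathbb C)^q\times\mathrm{PSL}_2(\RR)^r$. For Anosov representations, Cartan projections are compared with those of the semisimplification by Tsouvalas \cite[Lemma~2.12]{Ts}. Kassel and Potrie \cite{KP} extend (iii) to simultaneous actions on Gromov hyperbolic spaces, keeping the reductivity assumption, and note that a global fixed point at infinity can be an obstruction. To our knowledge, Theorems~\ref{T1} and~\ref{T2} are new for nonreductive Zariski closures, and no characterisation of (ii) or (iii) was known. We do not use Link's three theorems. In particular we prove that regular directions are dense in $P_\Gamma$, which is needed in the last step of her proof that $P_\Gamma=\overline{\ell_\Gamma}$.

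Section~2 fixes notation and states the results we quote. Section~3 deals with the dynamics of powers and of sequences of isometries. In section~4 we prove Theorem~\ref{T1} (Theorem~\ref{decomp}), Theorem~\ref{T3} (Theorem~\ref{equiv}) and Theorem~\ref{T2} (Theorem~\ref{regular} and Corollary~\ref{nonel}), and end with examples.

\section{Preliminaries}

General references for this section are \cite{E} and \cite[sections~2 and~3]{B}.

\subsection{The geometric boundary}

Let $\gL=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $o$, let $\aL\subset\mathfrak p$ be maximal abelian with open Weyl chamber $\aL^+$ and set of simple roots $\Pi$, and let $M$ be the centraliser of $\aL$ in $K$. The subscript $1$ denotes unit vectors. A set of unit vectors is called convex if the cone over it is convex. We define $\mu(g)\in\overline{\aL^+}$ by $g\in Ke^{\mu(g)}K$. Then $\|\mu(g)\|=d(o,go)$, and (see \cite[section~2]{K})
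\begin{equation}\label{lip}
\|\mu(agb)-\mu(g)\|\le d(o,ao)+d(o,bo)\qquad(a,b,g\in G).
\end{equation}

For $v\in\aL\setminus\{0\}$ let $\xi_v\in\rand$ be the endpoint of the ray $e^{tv}o$. Its stabiliser consists of those $g\in G$ for which $e^{-tv}ge^{tv}$ stays bounded as $t\to+\infty$. The map
$$K/M\times\dirs\to\rand,\qquad (kM,v)\mapsto[kM,v]:=k\xi_v$$
is continuous, onto and $G$-equivariant, where $G$ acts trivially on the second factor. It maps $K/M\times\aL_1^+$ homeomorphically onto the set of regular points. If every root vanishing on $v\in\dirs$ also vanishes on $w\in\dirs$, then
\begin{equation}\label{facemap}
G\xi_v\to G\xi_w,\qquad [c,v]\mapsto[c,w]
\end{equation}
is well defined, continuous and equivariant. Two points of $\rand$ are \emph{opposite} if a geodesic joins them, that is, if they form a pair $(g\xi_v,g\xi_{-v})$.

The hyperbolic part in the Jordan decomposition of $g\in G$ has the form $be^{\lambda(g)}b^{-1}$ with $b\in G$ and a unique $\lambda(g)\in\overline{\aL^+}$. The translation length of $g$ is $l(g)=\|\lambda(g)\|\le\|\mu(g)\|$. If $l(g)>0$, then $g^{\pm j}o$ converges to the fixed point $g^\pm:=b\xi_{\pm\lambda(g)}$. Such an element is \emph{axial} if its displacement function attains the value $l(g)$; this happens exactly when its unipotent part is trivial. If $\lambda(g)\in\aL^+$, then $g$ is axial, and is called \emph{regular axial} (see \cite[section~3]{L}).

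\subsection{Linear representations}

By a theorem of Tits (see \cite[section~2.5]{B}), for each $\alpha\in\Pi$ there is an irreducible rational representation $(\rho_\alpha,V_\alpha)$ of $G$ whose highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$ and whose highest weight space $V_\alpha^+$ is a line. All other weights have the form $\chi_\alpha-\alpha-\sum_{\beta\in\Pi}n_\beta\beta$ with $n_\beta\ge0$. Let $V_\alpha^<$ be the sum of their weight spaces. We choose a scalar product for which $K$ acts by orthogonal maps and $e^\aL$ by symmetric maps. If $r$ denotes the spectral radius, then
\begin{equation}\label{norms}
\log\|\rho_\alpha(g)\|=\chi_\alpha(\mu(g)),\qquad \log r(\rho_\alpha(g))=\chi_\alpha(\lambda(g)).
\end{equation}
The $\chi_\alpha$ form a basis of $\aL^*$, and there are constants $\kappa_\alpha>0$ with
\begin{equation}\label{scalar}
\langle v,w\rangle=\sum_{\alpha\in\Pi}\kappa_\alpha\,\alpha(v)\,\chi_\alpha(w)\qquad(v,w\in\aL).
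\end{equation}

Let $v\in\dirs$, $\xi=g\xi_v$ and $\eta=g'\xi_{-v}$. For each $\alpha\in\Pi$ with $\alpha(v)>0$, the line $x_\alpha(\xi):=\rho_\alpha(g)V^+_\alpha$ and the hyperplane $y_\alpha(\eta):=\rho_\alpha(g')V_\alpha^<$ are well defined. The maps $x_\alpha$ together embed $G\xi_v$ in a product of projective spaces. By the Bruhat decomposition,
\begin{equation}\label{opp}
\xi,\eta\ \mbox{are opposite}\iff x_\alpha(\xi)\not\subset y_\alpha(\eta)\ \mbox{whenever}\ \alpha(v)>0 .
\end{equation}
In particular, the set of elements of $G$ which move $\xi$ to a point opposite to $\eta$ is Zariski open.

\subsection{The Levi decomposition}\label{levi}

We view $G$ as the identity component of the real algebraic group $\mathrm{Aut}(\gL)$. Let $Q$ be the Zariski closure in $G$ of a subgroup $\Gamma$, and $U$ its unipotent radical. By Mostow \cite{M2}, $Q=R\ltimes U$ with $R$ reductive, and every semisimple element of $Q$ is conjugate under $U$ to an element of $R$. Let $\pi:Q\to R$ be the projection; then $\lambda\circ\pi=\lambda$. Let $Q_0=R_0\ltimes U$ be the Zariski identity component of $Q$. The group $\Gamma_0:=\Gamma\cap Q_0$ has finite index in $\Gamma$ and is Zariski dense in $Q_0$. The orbits of $Q$ in $\rand$ are locally closed, and hence homeomorphic to the corresponding coset spaces \cite[sections~2.1 and~3.1]{Z}.

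None of our statements depends on the choice of $R$, $o$ or $\aL^+$. By \cite{M1} we may thus assume that $R_0$ is stable under the Cartan involution and that $\bL:=\aL\cap\rL$ is maximal abelian in $\mathfrak p\cap\rL$, where $\rL$ is the Lie algebra of $R$. If $\bL=0$, then $R$ is compact. The centraliser of $\bL$ in $R_0$ is $Z=M_Re^{\bL}$ with $M_R\subset K$. We fix an open Weyl chamber $\bL^+\subseteq\bL$ of $R_0$. It determines opposite minimal parabolic subgroups $R^\pm=ZN_R^\pm$ of $R_0$ with $R^+\cap R^-=Z$. The hyperbolic part of $g\in Q_0$ is conjugate in $Q_0$ to $e^{\nu(g)}$ for a unique $\nu(g)\in\overline{\bL^+}$, and $\nu\circ\pi=\nu$. Thus $\lambda(g)$ is the point of $\overline{\aL^+}$ in the $W$-orbit of $\nu(g)$.

We quote two results on the Zariski dense subgroup $\pi(\Gamma_0)$ of $R_0$. Neither requires it to be discrete.

\begin{thr}[{\cite[sections~4 and~7]{B}}]\label{benoist}
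The smallest closed cone $\Cc\subseteq\overline{\bL^+}$ containing $\nu(\Gamma_0)$ is convex. If $R_0$ is semisimple, then $\Cc$ spans $\bL$.
\end{thr}

\begin{thr}[{\cite[Theorem~5.17]{AMS}, \cite[sections~3.1 and~3.2]{B}}]\label{ams}
There are a finite set $F_0\subset\Gamma_0$ and a compact set $B\subset R_0$ such that for every $\gamma\in\Gamma_0$ there are $f\in F_0$ and $b\in B$ with $\pi(\gamma f)\in b\,M_Re^{\bL^+}b^{-1}$.
\end{thr}

The usual wording is that $\pi(\gamma f)$ is $\varepsilon$-proximal, for a fixed $\varepsilon$, in all Tits representations of $R_0$. It is then conjugate into $M_Re^{\bL^+}$, and its pair of attractive and repulsive flags lies in a fixed compact subset of the open orbit $R_0/Z\subseteq R_0/R^+\times R_0/R^-$. This gives $B$.

\section{Dynamics of isometries}

We first look at the powers of one isometry, and then at arbitrary divergent sequences.

\subsection{Powers of an isometry}

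\begin{lem}\label{attract}
If $l(g)>0$ and $\zeta$ is opposite to $g^-$, then $g^j\zeta\to g^+$.
\end{lem}
\prf We have $\zeta\in Gg^+$. If $\alpha(\lambda(g))>0$, then $\rho_\alpha(g)$ has a unique eigenvalue of maximal modulus. It is simple, with eigenline $x_\alpha(g^+)$ and invariant complement $y_\alpha(g^-)$. By (\ref{opp}), $x_\alpha(g^j\zeta)\to x_\alpha(g^+)$ for all these $\alpha$.\qed

\subsection{Divergent sequences}

In this subsection $(g_j)\subset G$ is a sequence with $g_jo\to\xi\in\rand$ and $g_j^{-1}o\to\eta\in\rand$, and $v$ is the direction of $\xi$. We put $\mu_j=\mu(g_j)$ and $\lambda_j=\lambda(g_j)$.

\begin{lem}\label{rankone}
We have $\eta\in G\xi_{-v}$. If $\alpha(v)>0$, every accumulation point of $\rho_\alpha(g_j)/\|\rho_\alpha(g_j)\|$ has image $x_\alpha(\xi)$ and kernel $y_\alpha(\eta)$.
\end{lem}
\prf Write $g_j=k_je^{\mu_j}k_j'$ and pass to a subsequence with $k_j\to k$ and $k_j'\to k'$. Since $\mu_j/\|\mu_j\|\to v$, we get $\xi=k\xi_v$ and $\eta=k'^{-1}\xi_{-v}$. Since $\alpha(\mu_j)\to\infty$, the maps $e^{-\chi_\alpha(\mu_j)}\rho_\alpha(e^{\mu_j})$ converge to the projection onto $V_\alpha^+$ along $V_\alpha^<$.\qed

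The next proposition is a closing lemma of a familiar type. It allows $v$ to be singular.

\begin{prp}\label{closing}
{\rm(a)} If $d(o,g_jo)-l(g_j)$ is bounded, then $\xi$ and $\eta$ are opposite.

{\rm(b)} If $\xi$ and $\eta$ are opposite, then $l(g_j)>0$ for large $j$, and $g_j^+\to\xi$.
\end{prp}
\prf By (\ref{norms}), $\delta_{\alpha,j}:=\chi_\alpha(\mu_j-\lambda_j)\ge0$ for all $\alpha\in\Pi$. An endomorphism of rank one has positive spectral radius if and only if its image is not contained in its kernel. So by Lemma~\ref{rankone} and (\ref{opp}), $\xi$ and $\eta$ are opposite if and only if $(\delta_{\alpha,j})_j$ is bounded for each $\alpha$ with $\alpha(v)>0$.

(a) Suppose $\|\mu_j\|-\|\lambda_j\|\le D$. By (\ref{scalar}), in which all terms are now nonnegative,
$$\kappa_\alpha\,\alpha(\mu_j)\,\delta_{\alpha,j}\le\langle\mu_j+\lambda_j,\mu_j-\lambda_j\rangle\le 2D\|\mu_j\|.$$
As $\alpha(\mu_j)/\|\mu_j\|\to\alpha(v)$, the claim follows.

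(b) By (\ref{scalar}), $\langle v,\mu_j-\lambda_j\rangle$ is bounded, so $\langle v,\lambda_j\rangle/\|\mu_j\|\to1$. Since $\|\lambda_j\|\le\|\mu_j\|$, this forces $\lambda_j/\|\mu_j\|\to v$. Hence every accumulation point of $(g_j^+)$ has direction $v$. If $\alpha(v)>0$, then $x_\alpha(g_j^+)\to x_\alpha(\xi)$ by Lemma~\ref{rankone}, because the eigenline of a simple eigenvalue varies continuously. So $\xi$ is the only accumulation point.\qed

\section{Discrete isometry groups}

From now on $\Gamma\subset G$ is discrete, and we use the notation of section~\ref{levi}. A nonempty closed invariant set is \emph{minimal} if all $\Gamma$-orbits in it are dense.

\subsection{Generic elements}

\begin{df}
A vector $v\in\bL$ is {\sf generic} if every root of $(\gL,\aL)$ which vanishes on $v$ vanishes on $\bL$. An element $h\in\Gamma_0$ is {\sf generic} if $\nu(h)$ is generic. The group $\Gamma$ is {\sf nondegenerate} if no nonzero element of the Lie algebra $\uL$ of $U$ commutes with $\bL$.
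\end{df}

A generic vector has the same centraliser in $\gL$ as $\bL$. In particular, $\nu(h)\in\bL^+$ if $h$ is generic. If $h\in\Gamma$ is regular axial, then its positive powers in $\Gamma_0$ are generic. The centraliser of $\bL$ is then the Lie algebra of $Me^\aL$, which contains no nonzero nilpotent element, so $\Gamma$ is nondegenerate.

\begin{lem}\label{generic}
The generic vectors in $\Cc$ are dense in $\Cc$. In particular, $\Gamma_0$ contains generic elements.
\end{lem}
\prf Genericity is an open condition and $\Cc$ is convex. So it suffices to show that a root $\beta$ vanishing on $\Cc$ vanishes on $\bL$. Write $\bL=\bL'\oplus\zL$ with $\bL'=\bL\cap[\rL,\rL]$ and $\zL$ central in $\rL$. The commutator subgroup of $\pi(\Gamma_0)$ is Zariski dense in the derived group of $R_0$, so $\beta$ vanishes on $\bL'$ by Theorem~\ref{benoist}. Let $E\ne0$ be the weight space of $\zL$ in $\gL$ with weight $\beta|_\zL$. The real rational character $\psi(g)=\det(\Ad(g)|_E)$ of $R_0$ satisfies $\log|\psi(g)|=\dim E\cdot\beta(\nu(g))$. Hence $\psi^2=1$ on $\pi(\Gamma_0)$, and therefore on $R_0$. So $\beta$ also vanishes on $\zL$.\qed

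\begin{lem}\label{zariski}
If $g\in\Gamma_0$, $l(g)>0$ and $\zeta\in Q_0g^+$, then $g^+\in\overline{\Gamma\zeta}$.
\end{lem}
\prf The set of $q\in Q_0$ with $q\zeta$ opposite to $g^-$ is nonempty and Zariski open, so it meets $\Gamma_0$. Now apply Lemma~\ref{attract}.\qed

\subsection{Attractive fixed points}\label{fixedpoints}

If $\bL=0$, all translation lengths vanish and $A_\Gamma=\emptyset$, so Theorem~\ref{T1} holds with $m=0$. In this subsection we assume $\bL\neq0$. Generic vectors are then nonzero.

The root hyperplanes partition $\aL$ into relatively open faces. Let $\Tc$ be the set of faces which contain a generic vector of $\Cc$. The roots vanishing on a face $\tau\in\Tc$ are exactly those vanishing on $\bL$. Hence $\tau\cap\bL$ is open in $\bL$, and each closed Weyl chamber of $\aL$ contains at most one member of $\Tc$. With Lemma~\ref{generic} we get
$$|\Tc|\le|W|,\qquad \Cc=\bigcup_{\tau\in\Tc}\Cc\cap\overline\tau .$$
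For $\tau\in\Tc$ choose $k_\tau\in K$ normalising $\aL$ with $\tau\subseteq\Ad(k_\tau)\overline{\aL^+}$. The set $\Gamma_\tau:=\{g\in\Gamma_0\mid\nu(g)\in\tau\}$ is nonempty. Choose $h_\tau\in\Gamma_\tau$ and write its hyperbolic part as $q_\tau e^{\nu(h_\tau)}q_\tau^{-1}$ with $q_\tau\in Q_0$. With $c_\tau:=k_\tau M$ we put
$$K_\tau:=\overline{\Gamma q_\tau c_\tau}\subseteq K/M,\qquad P_\tau:=\dirs\cap\Ad(k_\tau)^{-1}(\Cc\cap\overline\tau).$$
The set $P_\tau$ is closed and convex. We abbreviate $v_g:=\lambda(g)/l(g)$.

\begin{thr}\label{decomp}
We have $A_\Gamma=\bigcup_{\tau\in\Tc}[K_\tau,P_\tau]$. Moreover, the directions $v_g$, $g\in\Gamma_\tau$, are dense in $P_\tau$, and $\overline{\Gamma g^+}=[K_\tau,v_g]$ for every $g\in\Gamma_\tau$.
\end{thr}
\prf A segment from a point of $\tau$ to a point of $\overline\tau$ lies in $\tau$, except possibly for its endpoint. By convexity, $\Cc\cap\tau$ is therefore dense in $\Cc\cap\overline\tau$. It is also open in $\Cc$, which proves the density assertion.

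Let $g\in\Gamma$ have positive translation length. Passing to a power does not change $g^+$, so let $g\in\Gamma_0$. Choose $\tau\in\Tc$ with $\nu(g)\in\overline\tau$. Then $v_g\in P_\tau$, and $g^+=q\xi_{\nu(g)}=[qc_\tau,v_g]$ for some $q\in Q_0$. The point $\zeta=[q_\tau c_\tau,v_g]$ lies in $Q_0g^+$, so Lemma~\ref{zariski} gives
$$g^+\in\overline{\Gamma\zeta}=[K_\tau,v_g].$$
Thus $A_\Gamma$ is contained in the compact set $\bigcup_\tau[K_\tau,P_\tau]$.

Now suppose $g\in\Gamma_\tau$. By Lemma~\ref{zariski}, applied to $h_\tau$, the orbit closure of $[qc_\tau,v_{h_\tau}]$ contains $h_\tau^+=[q_\tau c_\tau,v_{h_\tau}]$. The vectors $v_{h_\tau}$ and $v_g$ lie in the same face, so the map (\ref{facemap}) yields $\zeta\in\overline{\Gamma g^+}$. Hence $[K_\tau,v_g]=\overline{\Gamma g^+}\subseteq A_\Gamma$. Since these $v_g$ are dense in $P_\tau$ and $A_\Gamma$ is closed, $[K_\tau,P_\tau]\subseteq A_\Gamma$.\qed

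\subsection{Visible groups}

Following Eberlein \cite[section~1.9]{E}, we call $(\xi,\eta)\in\rand\times\rand$ a \emph{dual pair} if $\gamma_jo\to\xi$ and $\gamma_j^{-1}o\to\eta$ for some sequence $(\gamma_j)\subset\Gamma$. Every limit point is the first entry of a dual pair. The set of dual pairs is closed, by a diagonal argument. It is invariant under $\Gamma\times\Gamma$, as the sequences $\gamma\gamma_j\gamma'^{-1}$ show.

\begin{df}
The group $\Gamma$ is {\sf visible} if for every dual pair $(\xi,\eta)$ some point of $\Gamma\xi$ is opposite to $\eta$.
\end{df}

This condition does not require the existence of regular limit points.

\begin{thr}\label{visible}
If $\Gamma$ is infinite and visible, then
$$L_\Gamma=A_\Gamma=\bigcup_{\tau\in\Tc}[K'_\tau,P_\tau]$$
with minimal sets $K'_\tau\subseteq K_\tau$. In particular, all orbit closures in $L_\Gamma$ are minimal.
\end{thr}
\prf Let $\xi\in L_\Gamma$. Choose a dual pair $(\xi,\eta)$, and $\gamma\in\Gamma$ with $\gamma\xi$ opposite to $\eta$. Since $(\gamma\xi,\eta)$ is dual, Proposition~\ref{closing}(b) gives $\gamma\xi\in A_\Gamma$, and so $\xi\in A_\Gamma$. Thus $L_\Gamma=A_\Gamma$. As $L_\Gamma\ne\emptyset$, we have $\bL\ne0$.

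Let $h=h_\tau$ and $\zeta\in\overline{\Gamma h^+}$. The pair $(h^+,h^-)$ is dual, hence so is $(\zeta,h^-)$. Some point of $\Gamma\zeta$ is therefore opposite to $h^-$, and $h^+\in\overline{\Gamma\zeta}$ by Lemma~\ref{attract}. So $[K_\tau,v_h]=\overline{\Gamma h^+}$ is minimal. For each $v\in P_\tau$, its image $[K_\tau,v]$ under (\ref{facemap}) is minimal too. Hence any minimal subset $K_\tau'$ of $K_\tau$ satisfies $[K'_\tau,v]=[K_\tau,v]$ for all $v\in P_\tau$, and Theorem~\ref{decomp} finishes the proof.\qed

\subsection{Comparison with the Levi projection}

The next proposition is the central step. The idea is that two minimal sets provide compact lifts of the limit flags of $\pi(\Gamma_0)$, and that the lifts of two opposite flags together single out a Levi factor.

\begin{prp}\label{key}
Let $\Gamma$ be nondegenerate, and let $h\in\Gamma_0$ be generic with $l(h)>0$. If $\overline{\Gamma h^+}$ and $\overline{\Gamma h^-}$ are minimal, then $\mu-\mu\circ\pi$ is bounded on $\Gamma$.
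\end{prp}
\prf Put $v=\nu(h)$ and $O^\pm:=Q_0h^\pm=Q_0\xi_{\pm v}$.

\emph{Step 1: compact invariant sets.} The set $\overline{Qh^\pm}\setminus Qh^\pm$ is closed and $\Gamma$-invariant, and does not contain $h^\pm$. By minimality it does not meet $\overline{\Gamma h^\pm}$, so $\overline{\Gamma h^\pm}\subseteq Qh^\pm$. Since $Q_0$ is open in $Q$, the orbit $O^\pm$ is open and closed in $Qh^\pm$. Thus
$$Y^\pm:=\overline{\Gamma h^\pm}\cap O^\pm$$
is a nonempty, compact, $\Gamma_0$-invariant subset of $O^\pm$.

\emph{Step 2: the open orbit.} Let $\uL^+$ and $\uL^-$ be the sums of the eigenspaces of $\mathrm{ad}\,v$ in $\uL$ with positive and with negative eigenvalues, and put $U^\pm=\exp\uL^\pm$. Since $v$ is generic and $\Gamma$ is nondegenerate, $\uL=\uL^+\oplus\uL^-$. It follows that $U=U^+U^-$: the centre of $U$ splits in this way, and one divides by it and argues by induction on the dimension. Conjugation by $e^{tv}$ preserves both factors of $Q_0=R_0\ltimes U$, so the stabiliser of $\xi_{\pm v}$ in $Q_0$ is $R^\pm U^\pm$. Hence the stabiliser of $\omega:=(\xi_v,\xi_{-v})$ in $Q_0$ is $Z$, and
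$$p:O^+\times O^-\to R_0/R^+\times R_0/R^-,\qquad (q\xi_v,q'\xi_{-v})\mapsto(\pi(q)R^+,\pi(q')R^-)$$
is well defined, continuous and $\pi$-equivariant. We denote its components by $p^\pm$.

A point in the fibre over $p(\omega)$ has the form $(u\xi_v,u'\xi_{-v})$ with $u,u'\in U$. If $u^{-1}u'=u^+u^-$ with $u^\pm\in U^\pm$, this point equals $uu^+\omega$. Therefore the preimage of the open orbit $R_0\,p(\omega)$ is the single orbit $Q_0\omega$. Being open in $O^+\times O^-$, this orbit is homeomorphic to $Q_0/Z$. Let $F_0$ and $B$ be as in Theorem~\ref{ams}. Then
$$N:=(Y^+\times Y^-)\cap p^{-1}(B\,p(\omega))$$
is a compact subset of $Q_0\omega$. So $N\subseteq C\omega$ for some compact set $C\subset Q_0$.

\emph{Step 3: the estimate.} Let $\gamma\in\Gamma_0$, choose $f\in F_0$ and $b\in B$ as in Theorem~\ref{ams}, and put $g=\gamma f$. Then $\pi(g)$ fixes $b\,p(\omega)=(bR^+,bR^-)$. The compact set $p^+(Y^+)$ is invariant under the Zariski dense group $\pi(\Gamma_0)$, so it meets the big cell $bN_R^-R^+/R^+$. On this cell the powers of $\pi(g)$ converge to $bR^+$. Hence $bR^+\in p^+(Y^+)$. Using $g^{-1}$ we get $bR^-\in p^-(Y^-)$ in the same way.

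We can thus choose $y\in Y^+\times Y^-$ with $p(y)=b\,p(\omega)$. Since $p(gy)=p(y)$, both $y$ and $gy$ lie in $N$. Write $y=c_1\omega$ and $gy=c_2\omega$ with $c_1,c_2\in C$. Then $c_2^{-1}gc_1$ lies in $Z\subseteq R$, so it is fixed by $\pi$. This means that
$$g=c_2\pi(c_2)^{-1}\cdot\pi(g)\cdot\pi(c_1)c_1^{-1}.$$
By (\ref{lip}), $\|\mu(g)-\mu(\pi(g))\|$ is bounded independently of $\gamma$. Since $F_0$ and $\Gamma/\Gamma_0$ are finite, another application of (\ref{lip}) proves the claim.\qed

We next show that nondegeneracy is necessary. The use of limits of normalised powers to pass to a top eigenspace is in the spirit of Goldsheid and Margulis \cite{GM}.

\begin{prp}\label{necessary}
Let $\Gamma$ be infinite, and suppose there is $D>0$ such that
\begin{equation}\label{dom}
\|\rho_\alpha(\gamma)\|\le D\,\|\rho_\alpha(\pi(\gamma))\|\qquad\mbox{for all}\ \gamma\in\Gamma,\ \alpha\in\Pi .
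\end{equation}
Then $\Gamma$ is nondegenerate.
\end{prp}
\prf Since $\Gamma$ is unbounded, so is $R$, and $\bL\ne0$. Let $h\in\Gamma_0$ be generic and $v=\nu(h)$. Conjugating $\Gamma$ in $Q_0$ only changes $D$. So we may assume that the semisimple part of $h$ lies in $R_0$ and that its hyperbolic part is $e^v$. The centraliser of $v$ in $R_0$ is $Z$, which contains no nontrivial unipotent element. Hence the Jordan decomposition of $h$ reads $h=ke^vu_0$ with $k\in M_R$ and $u_0\in U$. We choose $\aL^+$ so that $v\in\overline{\aL^+}$.

Fix $\alpha\in\Pi$ and put $\rho=\rho_\alpha$. Let $E\subseteq V_\alpha$ be the eigenspace of $\rho(e^v)$ for its largest eigenvalue $s=e^{\chi_\alpha(v)}$, let $n=\dim E$, and let $p_E$ be the orthogonal projection onto $E$. For $g\in Q_0$ define
$$T(g):=p_E\,\rho(g)|_E\in\mathrm{End}(E).$$
We need three properties of $T$.

First, $T(g)$ is a scalar multiple of an orthogonal map if $g\in R_0$. Indeed, the weights of $\aL$ in $E$ differ from $\chi_\alpha$ by sums of simple roots which vanish on $v$, hence on $\bL$. So $e^\bL$ acts on $E$ by scalars, and the assertion holds on $Z$. It holds on the dense subset $N_R^-ZN_R^+$ of $R_0$ because $T(n^-zn^+)=T(z)$, and then on $R_0$ by continuity.

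Secondly, $\det T(g)=\det T(\pi(g))$ for $g\in Q_0$. To see this, take a filtration of $V_\alpha$ by $Q$-invariant subspaces such that $U$ acts trivially on the successive quotients. It is preserved by $p_E$, which is a polynomial in $\rho(e^v)$. The maps $p_E\rho(g)p_E$ and $p_E\rho(\pi(g))p_E$ agree on the quotients, so they have the same characteristic polynomial.

Thirdly, for all $\gamma_1,\dots,\gamma_i\in\Gamma_0$,
\begin{equation}\label{conformal}
\|T(\gamma_1)\cdots T(\gamma_i)\|\le D\,|\det (T(\gamma_1)\cdots T(\gamma_i))|^{1/n}.
\end{equation}
Indeed, (\ref{dom}) for $h^j$ shows that the unipotent map $\rho(u_0)|_E$ has bounded powers, so it is the identity. Let $j\to\infty$ along a sequence with $k^j\to\mathrm{id}$. Then both $s^{-j}\rho(h^j)$ and $s^{-j}\rho(\pi(h)^j)$ converge to $p_E$. Applying (\ref{dom}) to $h^j\gamma_1h^j\cdots\gamma_ih^j$ and passing to the limit gives
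$$\|T(\gamma_1)\cdots T(\gamma_i)\|\le D\,\|T(\pi(\gamma_1))\cdots T(\pi(\gamma_i))\|.$$
By the first two properties, this is (\ref{conformal}).

By (\ref{conformal}), the maps $T(\gamma)/|\det T(\gamma)|^{1/n}$ with $\gamma\in\Gamma_0$ and $\det T(\gamma)\ne0$ generate a bounded semigroup with determinants $\pm1$. Its closure is a compact subsemigroup of $\mathrm{GL}(E)$, hence a compact group. So it preserves a positive definite form $J$. The condition ``$\det T(g)=0$ or $T(g)^*J$ is proportional to $J$'' is Zariski closed and holds on $\Gamma_0$, so it holds on $Q_0$.

Now let $u\in U$ centralise $\bL$. Then $T(u)=\rho(u)|_E$ is unipotent and conformal for $J$, so it is the identity. The eigenspaces of $\rho(e^v)$ are orthogonal and invariant under $\rho(u)$, so $\|\rho(e^{tv}u)\|=s^t$ for large $t$. This holds for every $\alpha$, and thus $\mu(e^{tv}u)=tv=\lambda(e^{tv}u)$ for large $t$. So $e^{tv}u$ attains its translation length at $o$. It is therefore axial, and its unipotent part $u$ is trivial.\qed

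\subsection{The structure of the limit set}

\begin{thr}\label{equiv}
For an infinite discrete group $\Gamma\subset G$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\Gamma$ is nondegenerate, and $\overline{\Gamma h^+}$, $\overline{\Gamma h^-}$ are minimal for some generic $h\in\Gamma_0$ with $l(h)>0$.
\item[\rm(b)] $\mu-\mu\circ\pi$ is bounded on $\Gamma$.
\item[\rm(c)] There are a finite set $F\subset\Gamma$ and $D>0$ such that for every $\gamma\in\Gamma$ some $f\in F$ satisfies $\|\mu(\gamma)-\lambda(\gamma f)\|\le D$.
\item[\rm(d)] $\Gamma$ is nondegenerate and visible.
\item[\rm(e)] $\Gamma$ is nondegenerate, and $L_\Gamma$ is a union of at most $|W|$ sets $[K_i,P_i]$ with $K_i$ minimal and $P_i$ closed and convex.
\item[\rm(f)] $\Gamma$ is nondegenerate, and all orbit closures in $L_\Gamma$ are minimal.
\end{enumerate}
If they hold, then $L_\Gamma=A_\Gamma$.
\end{thr}
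\prf (a)$\Rightarrow$(b) is Proposition~\ref{key}.

(b)$\Rightarrow$(c). Multiplying $F_0$ on the left by coset representatives of $\Gamma_0$, we get a finite set $F$ such that each $\gamma\in\Gamma$ has some $f\in F$ with $\pi(\gamma f)=bzb^{-1}$, $b\in B$, $z\in Z$. Since $Z=M_Re^\bL$, we have $\lambda(\gamma f)=\lambda(z)=\mu(z)$. By (\ref{lip}) this is at bounded distance from $\mu(\pi(\gamma))$, and hence from $\mu(\gamma)$.

(c)$\Rightarrow$(d). We have
$$r(\rho_\alpha(\gamma f))=r(\rho_\alpha(\pi(\gamma f)))\le\|\rho_\alpha(\pi(\gamma))\|\,\|\rho_\alpha(\pi(f))\|.$$
So (c) and (\ref{norms}) imply (\ref{dom}) with a suitable constant, and $\Gamma$ is nondegenerate by Proposition~\ref{necessary}. Let $(\xi,\eta)$ be the dual pair defined by a sequence $(\gamma_j)$. After passing to a subsequence, the same $f\in F$ serves for all $\gamma_j$. The sequence $g_j=\gamma_jf$ defines the pair $(\xi,f^{-1}\eta)$, and $d(o,g_jo)-l(g_j)$ is bounded. By Proposition~\ref{closing}(a), $f\xi$ is opposite to $\eta$.

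(d)$\Rightarrow$(e) and the equality $L_\Gamma=A_\Gamma$ follow from Theorem~\ref{visible}.

(e)$\Rightarrow$(f). Each set $[K_i,v]$ is a continuous equivariant image of $K_i$, hence minimal.

(f)$\Rightarrow$(a). If $\bL=0$, nondegeneracy gives $U=\{\mathrm{id}\}$, and $\Gamma$ is finite. So $\bL\ne0$, and Lemma~\ref{generic} provides $h$.\qed

Condition (b) implies that $\pi|_\Gamma$ has finite kernel and discrete image, with the same critical exponent and the same set of limit directions as $\Gamma$. It holds trivially if the Zariski closure of $\Gamma$ is reductive.

In the presence of a regular axial isometry, the sets $K_i$ can be taken to be disjoint.

\begin{thr}\label{regular}
Suppose $\Gamma$ contains a regular axial isometry $h$. Then the conditions of Theorem~\ref{equiv} hold if and only if $\overline{\Gamma h^+}$ and $\overline{\Gamma h^-}$ are minimal. In this case $K_\Gamma$ is a disjoint union of $m\le|W|$ minimal sets $K_1,\dots,K_m$, and
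$$L_\Gamma=[K_1,P_1]\cup\dots\cup[K_m,P_m]$$
with closed convex sets $P_i$ which meet $\aL_1^+$. Moreover, the attractive fixed points of regular axial elements are dense in $L_\Gamma$, and $P_\Gamma=\overline{\ell_\Gamma}$.
\end{thr}
\prf The group $\Gamma$ is nondegenerate and a positive power of $h$ is generic, so the first assertion follows from (a) and (f) of Theorem~\ref{equiv}. Assume these conditions. All faces in $\Tc$ are now open Weyl chambers, and all elements of $\Gamma_\tau$ are regular axial. By Theorem~\ref{decomp} we have $L_\Gamma=\bigcup_\tau[K_\tau,P_\tau]$, the last two assertions hold, and $K_\Gamma=\bigcup_\tau K_\tau$. Each $K_\tau\cong\overline{\Gamma h_\tau^+}$ is minimal. Let $K_1,\dots,K_m$ be the distinct, hence disjoint, sets among the $K_\tau$, and let $P_i$ be the union of the $P_\tau$ with $K_\tau=K_i$. It remains to show that $P_i$ is convex.

Let $g\in\Gamma_\tau$ and $g'\in\Gamma_{\tau'}$ with $K_\tau=K_{\tau'}=K_i$. Let $a,b$ be positive integers and $w=a\lambda(g)+b\lambda(g')$. By the density assertion of Theorem~\ref{decomp}, it suffices to prove $w/\|w\|\in P_i$. The chambers $c$ of $g^+$ and $c'$ of $g'^+$ lie in $K_i$. By minimality, some $f\in\Gamma$ moves $c'$ so close to $c$ that $x_\alpha(fg'^+)\not\subset y_\alpha(g^-)$ for all $\alpha\in\Pi$. Put $\gamma_j=g^{aj}fg'^{\,bj}$. Up to sign,
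$$e^{-j\chi_\alpha(w)}\rho_\alpha(\gamma_j)\to p_\alpha\,\rho_\alpha(f)\,p'_\alpha ,$$
where $p_\alpha$ and $p'_\alpha$ are the spectral projections onto the top eigenlines of $\rho_\alpha(g)$ and $\rho_\alpha(g')$. By the choice of $f$, this limit is nonzero with image $x_\alpha(g^+)$. So $\mu(\gamma_j)-jw$ is bounded by (\ref{norms}), and Lemma~\ref{rankone} shows that $\gamma_jo\to[c,w/\|w\|]$. This is a regular limit point with chamber in $K_i$. Since the sets $K_1,\dots,K_m$ are disjoint, its direction lies in $P_i$.\qed

\begin{cor}\label{nonel}
A discrete group is nonelementary if and only if it contains a regular axial isometry and satisfies the conditions of Theorem~\ref{regular} with $m=1$. For such a group $K_\Gamma$ is minimal, $L_\Gamma=[K_\Gamma,P_\Gamma]$, the set $P_\Gamma=\overline{\ell_\Gamma}$ is convex, and {\rm(b)} and {\rm(c)} of Theorem~\ref{equiv} hold.
\end{cor}
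\prf Let $\Gamma$ be nonelementary and let $(\xi,\eta)$ be a dual pair with $\xi$ regular of direction $v$. Then $\eta\in G\xi_{-v}$ is a regular limit point. For some $\gamma\in\Gamma$ the chambers of $\gamma\xi$ and $\eta$ are opposite, and hence so are these points. By Proposition~\ref{closing}(b), $\Gamma$ contains a regular axial isometry $h$.

Let $g\in\{h,h^{-1}\}$ and $c\in K_\Gamma$. By hypothesis some point of $\Gamma[c,v_g]$ is opposite to $g^-$, so $g^+\in\overline{\Gamma[c,v_g]}$ by Lemma~\ref{attract}. As $\overline{\Gamma g^+}\subseteq[K_\Gamma,v_g]$, the set $\overline{\Gamma g^+}$ is minimal, and Theorem~\ref{regular} applies. The same argument shows that every $K_i$ contains the chamber of $h^+$, so $m=1$.

Conversely, if $m=1$, then $K_\Gamma$ is minimal and contains the opposite chambers of $h^+$ and $h^-$. Given $c,c'\in K_\Gamma$, choose $\gamma c$ close to the first and $\gamma'c'$ close to the second. Opposition is an open condition, so $\gamma'^{-1}\gamma c$ is opposite to $c'$.\qed

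\subsection{Examples}

{\sc Example 1.} Let $\Gamma$ be a lattice in $e^\aL$. Then $A_\Gamma=L_\Gamma$ is the boundary of a maximal flat, and each of its $|W|$ chambers is fixed by $\Gamma$. So the bound $|W|$ is attained in every $X$.

\medskip\noindent
{\sc Example 2.} The following groups are of the type studied by Barbot \cite{Bar}. Add arbitrary translation parts to the generators of a convex cocompact free subgroup of $\mathrm{SL}_2(\RR)$ of rank two. This gives a discrete group $\Gamma\subset\mathrm{SL}_2(\RR)\ltimes\RR^2\subset\mathrm{SL}_3(\RR)$, with $U=\RR^2$ unless $\Gamma$ fixes a point of the plane. If $\gamma_i$ is the prefix of length $i$ of a reduced word $\gamma$ of length $n$, convex cocompactness gives $\|\pi(\gamma_i)\|\le De^{-\varepsilon(n-i)}\|\pi(\gamma)\|$. Summing over $i$, the translation part of $\gamma$ is $O(\|\pi(\gamma)\|)$. Applied to $\gamma$ and $\gamma^{-1}$, this proves (b) of Theorem~\ref{equiv}. The cone $\Cc$ is a regular ray, so $\Gamma$ is nonelementary. The product of $\Gamma$ with a cyclic hyperbolic subgroup of $\mathrm{PSL}_2(\RR)$ satisfies Theorem~\ref{regular} with $m=2$. It is neither nonelementary, nor is its Zariski closure reductive.

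\medskip\noindent
{\sc Example 3.} Both fixed points are needed in Theorem~\ref{T2}. Let $a,b$ generate a Schottky group in $\mathrm{PSL}_2(\RR)$ with limit set $\Lambda$. Let $\Gamma\subset\mathrm{PSL}_2(\RR)^2$ be generated by $h=(a,\,z\mapsto2z)$ and $(b,\,z\mapsto z+1)$. The chamber $(a^+,\infty)$ of $h^+$ has the minimal orbit closure $\Lambda\times\{\infty\}$. The orbit closure of the chamber $(a^-,0)$ of $h^-$ contains $(b^+,\infty)$, so it is not minimal.

\medskip
Our last construction shows that nondegeneracy cannot be omitted from (f) of Theorem~\ref{equiv}, and that Theorem~\ref{T1} does not extend to $L_\Gamma$. In a product of three hyperbolic planes we identify $\mu(g)$ with the triple of displacements of the point $i$, measured in curvature $-1$.

\begin{prp}\label{wild}
Let $S\subset[0,\infty)^2$ be compact and star-shaped with respect to $0$. There is a discrete group $\Gamma\subset\mathrm{PSL}_2(\RR)^3$ such that $P_\Gamma$ is the set of directions of $\{1\}\times S$, all translation vectors are multiples of $(1,0,0)$, and all orbit closures in $L_\Gamma$ are minimal.
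\end{prp}
\prf Let $a,b\in\mathrm{PSL}_2(\RR)$ be hyperbolic, with perpendicular axes through $i$. For a reduced word $w$ in $a,b$ put $|w|=d(i,wi)$, and let $N_a(w)$, $N_b(w)$ count the letters $a^{\pm1}$, $b^{\pm1}$. For a path of sufficiently long geodesic segments meeting at right angles, the length exceeds the distance between the endpoints by at most a universal constant per corner. The path described by $w$ has at most $2N_b(w)$ corners. So if $l(a)$ and $l(b)$ are large, then
\begin{equation}\label{words}
|w|\ge l(a)N_a(w)+N_b(w),
\end{equation}
and $\langle a,b\rangle$ is free and discrete. The elements $g_n=a^{n!}ba^{-n!}$, $n\ge1$, freely generate a subgroup $\Gamma'$. Put $r_n=2\,n!\,l(a)$, so that $|g_n|=r_n+O(1)$. Choose points $s_n=(s_{n,1},s_{n,2})\in S$ such that every point of $S$ is the limit of a subsequence. For $k=1,2$ define homomorphisms $\varphi_k:\Gamma'\to\RR$ by $\varphi_k(g_n)=e^{r_ns_{n,k}/2}$. Let $\Gamma$ consist of the elements
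$$\gamma_w=(w,\ z\mapsto z+\varphi_1(w),\ z\mapsto z+\varphi_2(w)),\qquad w\in\Gamma'.$$
This group is discrete, its translation vectors are as stated, and
$$\mu(\gamma_w)=\big(|w|,\ 2\log(1+|\varphi_1(w)|),\ 2\log(1+|\varphi_2(w)|)\big)+O(1).$$

Let $e_j$ be the exponent sum of $g_j$ in $w$. It is the signed number of letters $b^{\pm1}$ of $w$ which follow a prefix with $a$-exponent sum $j!$. So $\sum_j|e_j|\le|w|$ by (\ref{words}). If all $e_j$ vanish, then $\mu(\gamma_w)=(|w|,0,0)$. Otherwise let $n$ be maximal with $e_n\ne0$. Since the total $a$-exponent sum of $w$ is zero, $N_a(w)\ge2\,n!$, and so $r_n\le|w|$. Moreover,
$$2\log(1+|\varphi_k(w)|)=r_ns_{n,k}+O\big(r_n/n+\log(2+|w|)\big).$$
As $r_n/n\le\min(r_n,|w|/n)$, the error is $o(|w|)$ uniformly. Hence
$$\mu(\gamma_w)/|w|=\big(1,\ (r_n/|w|)\,s_n\big)+o(1)\qquad\mbox{as}\ |w|\to\infty .$$
Since $S$ is compact and star-shaped, all accumulation points lie in $\{1\}\times S$. The words $g_n$ show that every point of this set occurs.

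Finally, each limit point has the form $[(x,\infty,\infty),v]$ with $x$ in the limit set $\Lambda'$ of $\Gamma'$. Its orbit closure is an equivariant image of $\Lambda'$, on which the nonelementary Fuchsian group $\Gamma'$ acts minimally.\qed

If $S$ is the union of the segments from $0$ to a Cantor set in the unit quarter circle, then $P_\Gamma$ is not a countable union of convex sets.

\end{document}
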